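\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title[Flatness of cylinders without conjugate points]{A short proof of the flatness of cylinders\\ with thin ends and without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How much analysis does it take to show that a complete Riemannian cylinder without conjugate points is flat if its ends open sublinearly? The proofs by V.~Bangert and P.~Emmerich apply E.~Hopf's method to domains bounded by horocycles, which need not be smooth. We give a short and elementary proof of their flatness theorems for cylinders. It glues the distance functions from the two vertices of a geodesic bigon, and inserts a cutoff of the resulting function into the index form.
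\end{abstract}

\maketitle

\section{Introduction}

The rigidity theory of surfaces without conjugate points starts from a theorem of E.~Hopf.

\begin{theorem}[\cite{Hopf}]
Every Riemannian $2$-torus without conjugate points is flat.
\end{theorem}

On the cylinder $C=S^1\times\R$ there are complete metrics of negative curvature, so an analogous statement requires a hypothesis on the ends. Let $d$ be the distance and $K$ the Gaussian curvature of a complete metric on $C$. Fix $p_0\in C$, and write $l(p)$ for the least length of a noncontractible loop through $p$. In the absence of conjugate points, K.~Burns and G.~Knieper \cite{BK} obtained flatness when $l$ is bounded and $K$ is bounded below. H.~Koehler \cite{Koe} admitted logarithmic growth of $l$. V.~Bangert and P.~Emmerich then proved the following two results.

\begin{theorem}[{\cite[Theorem 4]{BE11}}]\label{thm:main}
A complete cylinder $(C,g)$ without conjugate points is flat if there are $c,\kappa,\lambda\geq0$ with $2\lambda+\frac{\kappa}{2}<1$ such that, for every $p\in C$,
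\[
K(p)\geq-c\,(d(p,p_0)+1)^\kappa\quad\text{and}\quad l(p)\leq c\,(d(p,p_0)+1)^\lambda .
\]
\end{theorem}

In the second result, $\HH^1$ is the one-dimensional Hausdorff measure, and $h^\gamma_t$ is the horocycle of a ray $\gamma$ through $\gamma(t)$, i.e.\ the set on which the Busemann function $\beta_\gamma=\lim_{s\to\infty}(d(\cdot,\gamma(s))-s)$ equals $-t$.

\begin{theorem}[{\cite[Theorem 3]{BE11}}]\label{thm:horo}
A complete cylinder $(C,g)$ without conjugate points is flat if for each of its ends there is a ray $\gamma$ converging to that end with $\lim_{t\to\infty}\HH^1(h^\gamma_t)/t=0$.
\end{theorem}

In a later paper the same authors found the optimal condition on $l$.

\begin{theorem}[{\cite[Theorem 2$'$]{BE13}}]\label{thm:optimal}
A complete cylinder $(C,g)$ without conjugate points is flat if for each of its ends there is a sequence $(p_i)$ converging to that end with $l(p_i)/d(p_i,p_0)\to0$.
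\end{theorem}

Our aim is a simpler proof of Theorem~\ref{thm:main}. The argument makes no use of the curvature bound, and we present it as a proof of Theorem~\ref{thm:optimal}, which implies both Theorem~\ref{thm:main} and Theorem~\ref{thm:horo}.

The proofs in \cite{BE11} and \cite{BE13} are the only earlier ones we know. They integrate Hopf's measurable solution of the Riccati equation over domains bounded by horocycles, and analyze the resulting differential inequality. Since horocycles can be singular, both proofs rely on critical point theory for Busemann functions and on the Bol--Fiala inequality for the lengths of equidistants, obtained there by polyhedral approximation. We need none of these tools, nor the Gauss--Bonnet theorem.

The simplification comes from replacing the Busemann functions by a function whose level sets avoid the cut locus. We take points $p$ and $q$, far out in opposite ends, that are joined by two minimal geodesics. These geodesics cut $C$ into two halves. Up to a common additive constant, we set $u=d(p,\cdot)$ on the half that extends beyond $q$, and $u=d(p,q)-d(q,\cdot)$ on the half that extends beyond $p$. The two formulas agree on the two geodesics. In the relevant range each half is just a sector in geodesic polar coordinates, so the Jacobi equation gives the exact identity
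\[
\int_C K\,\psi(u)\,dA=-\int_C\psi''(u)\,dA .
\]
If the ends have small area, it follows that the quadratic form
\begin{equation}\label{eqn:Q}
Q(f)=\int_C\big(|\grad f|^2-2Kf^2\big)\,dA
\end{equation}
is small on suitable cutoff functions $f=\varphi(u)$. But $Q$ is nonnegative, being a limit of averaged index forms, and the Cauchy--Schwarz inequality for $Q$ then yields $K=0$.

We have not found the function $u$ in the literature. The other ingredients are known. Averaging the index form over the unit tangent bundle goes back to M.~Berger and L.~W.~Green \cite{Green}; for related arguments on open manifolds see J.~Ge and S.~Zhang \cite{GZ}, and the averaged Riccati equation of J.~Chen and J.~Ge \cite[Section 3]{CG}. Testing forms like $Q$ on functions of a distance is a method from the theory of stable minimal surfaces, see A.~V.~Pogorelov \cite{Pog} and P.~B\'erard and P.~Castillon \cite{BC}. The Cauchy--Schwarz step is standard for nonnegative Schr\"odinger operators. The area estimate in Section~5 is due to Bangert and Emmerich. We prove all these statements here, and quote only textbook facts.

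\medskip
\noindent{\bfseries Plan of the paper.} Section~2 describes the sectors cut out by a bigon, and Section~3 uses them to construct $u$. Section~4 treats the form $Q$, and Section~5 the area estimate. Theorem~\ref{thm:optimal} is proved in Section~6. Theorems~\ref{thm:main} and~\ref{thm:horo} are deduced in Section~7.

\section{Bigons on cylinders without conjugate points}

Throughout, $g$ is a smooth complete metric without conjugate points on $C$. Geodesics have unit speed, $A$ denotes area, and $B(p,r)$ is the open metric ball. We use the following standard facts. For (F1) and (F2) see \cite{Sak}; (F3) is a consequence of the Jordan--Schoenflies theorem.

\begin{itemize}
\item[(F1)] Any two points of the universal cover $\widetilde C$ are joined by exactly one geodesic. In particular, all geodesics of $\widetilde C$ are minimal.
\item[(F2)] The cut locus $\Cut(p)$ is closed and has measure zero. As there are no conjugate points, it consists of the points joined to $p$ by more than one minimal geodesic. It contains no interior point of a minimal geodesic starting at $p$. If $c(\theta)\in(0,\infty]$ is the cut distance in the direction of the unit vector $\theta\in T_pC$, then $\exp_p$ maps the star-shaped set $\{r\theta:0\leq r<c(\theta)\}$ diffeomorphically onto $C\setminus\Cut(p)$.
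\item[(F3)] A noncontractible simple closed curve generates $\pi_1(C)$. Its complement has two components, one a neighborhood of each end, and the curve is the boundary of both. Two disjoint curves of this kind bound a compact subcylinder.
\end{itemize}

\begin{definition}
A \emph{bigon} from $p$ to $q$ is the union of two different minimal geodesics from $p$ to $q$, called its \emph{sides}.
\end{definition}

By (F2), such a bigon exists if and only if $q\in\Cut(p)$, and it is a simple closed curve. By (F1) it is noncontractible. So (F3) applies to bigons.

\begin{lemma}\label{lem:cut}
Let $p\in C$. Every noncontractible loop in $C$ meets $\Cut(p)$. Moreover, $d(p,\Cut(p))=l(p)/2$, and $p$ lies on a bigon of length $l(p)$.
\end{lemma}

\begin{proof}
The first claim holds since $C\setminus\Cut(p)$ is contractible. Applied to loops through $p$, it gives $2d(p,\Cut(p))\leq l(p)$. Conversely, a bigon from $p$ to a nearest cut point is a noncontractible loop of length $2d(p,\Cut(p))$.
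\end{proof}

\begin{lemma}\label{lem:sector}
Let $\Gamma$ be a bigon from $p$ to $q$, let $C'$ be a component of $C\setminus\Gamma$, and let $R>0$. Suppose that some curve in $C\setminus B(p,R)$ starts at $q$ and converges to the end belonging to $C'$. Then
\[
(0,R)\times\Theta\to C'\cap B(p,R),\qquad(r,\theta)\mapsto\exp_p(r\theta),
\]
is a diffeomorphism, where $\Theta$ is one of the two open arcs into which the initial vectors of the sides of $\Gamma$ divide the unit circle of $T_pC$.
\end{lemma}

\begin{proof}
Let $C''$ be the other component, and note that $R\leq d(p,q)$. We first show that
\begin{equation}\label{eqn:nocut}
\Cut(p)\cap(C'\cup\Gamma)\cap B(p,R)=\emptyset .
\end{equation}
Suppose $x$ lies in this set. The only cut point of $p$ on $\Gamma$ is $q$, so $x\in C'$. Let $\Gamma'\subseteq B(p,R)$ be a bigon from $p$ to $x$. If a side of $\Gamma'$ met $\Gamma\setminus\{p\}$, then by (F2) it would be an initial segment of a side of $\Gamma$, contrary to $x\notin\Gamma$. Hence $\Gamma'\subseteq C'\cup\{p\}$. Thus $\Gamma'$ misses both $C''$ and the given curve. The union of these two sets is connected, since $q\in\partial C''$, and it reaches both ends of $C$. This contradicts (F3) for $\Gamma'$, and proves \eqref{eqn:nocut}.

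Each of the two arcs $\Theta$ defines a sector $\{\exp_p(r\theta):\theta\in\Theta,\ 0<r<c(\theta)\}$. The two sectors are connected, and their union is the dense set $C\setminus(\Gamma\cup\Cut(p))$. So one of them lies in $C'$ and the other in $C''$. Choose $\Theta$ so that its sector lies in $C'$. By \eqref{eqn:nocut} this sector contains $C'\cap B(p,R)$, and $c\geq R$ on $\Theta$. Now the claim follows from (F2).
\end{proof}

\section{Gluing two distance functions}

In this section and in Section~6, $\gamma:\R\to C$ is a fixed minimal geodesic that runs from one end to the other. It is obtained as a limit of minimal segments whose endpoints tend to the two ends; all these segments meet the compact set $S^1\times\{0\}$. We put $\ell(t)=l(\gamma(t))$, and choose a bigon $\delta_t$ of length $\ell(t)$ through $\gamma(t)$. Then
\begin{equation}\label{eqn:delta}
d(x,\gamma(t))\leq\ell(t)/2\quad\text{for all }x\in\delta_t .
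\end{equation}

\begin{proposition}\label{prp:u}
Let $a\geq b>0$ with $\ell(b)<b/2$, and let $I=[-a/2,b/2]$. There is a proper $1$-Lipschitz function $u:C\to\R$ such that
\begin{itemize}
\item[(i)] $u(\gamma(t))=t$ for all $t\geq-a$,
\item[(ii)] $u^{-1}(t)$ is connected for all $t\in I$,
\item[(iii)] $\int_CK\,\psi(u)\,dA=-\int_C\psi''(u)\,dA$ for all $\psi\in C^\infty(\R)$ supported in $I$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $p=\gamma(-a)$. By Lemma~\ref{lem:cut} there is a bigon $\Gamma$ from $p$ to some $q\in\delta_b$. Let $C_\pm$ be the component of $C\setminus\Gamma$ that contains $\gamma(t)$ for $t\to\pm\infty$. Put
\[
D=d(p,q),\qquad R=a+b-\ell(b)/2 .
\]
By \eqref{eqn:delta} we have $R\leq D\leq R+\ell(b)$. For the same reason, the set $\delta_b\cup\gamma([b,\infty))$ misses $B(p,R)$, and $\gamma((-\infty,-a])$ misses $B(q,R)$. So Lemma~\ref{lem:sector} applies at both vertices: $C_+\cap B(p,R)$ is a sector $(0,R)\times\Theta_+$ in polar coordinates at $p$, and $C_-\cap B(q,R)$ is a sector $(0,R)\times\Theta_-$ in polar coordinates at $q$. Define
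\[
u(x)=\begin{cases}d(p,x)-a&\text{if }x\in C_+\cup\Gamma,\\ D-d(q,x)-a&\text{if }x\in C_-\cup\Gamma.\end{cases}
\]
The two expressions agree on $\Gamma$, because its sides are minimal. Both are proper and $1$-Lipschitz, and every curve from $C_-$ to $C_+$ meets $\Gamma$. Hence $u$ is proper and $1$-Lipschitz.

(i) The ray $\gamma|[-a,\infty)$ contains no cut point of $p$. If it met $\Gamma\setminus\{p\}$, it would contain a side of $\Gamma$, and hence the cut point $q$. So $\gamma(t)\in C_+$ for all $t>-a$, and (i) follows.

(ii) The level $u=t$ corresponds to the radius $r_+=a+t$ in $C_+$, and to the radius $r_-=D-a-t$ in $C_-$. For $t\in I$, the inequalities $\ell(b)<b/2\leq a/2$ give
\begin{equation}\label{eqn:radii}
0<\tfrac a2\leq r_+\leq a+\tfrac b2<R,\qquad
0<\tfrac{b-\ell(b)}2\leq r_-\leq R+\ell(b)-\tfrac a2<R .
\end{equation}
Hence $u^{-1}(t)$ is the union of the arcs $\exp_p(r_+\overline\Theta_+)$ and $\exp_q(r_-\overline\Theta_-)$. Since $r_++r_-=D$, these arcs have the same endpoints on $\Gamma$.

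(iii) On the sector in $C_+$ we have $dA=J\,dr\,d\theta$, where $J$ satisfies the Jacobi equation $\partial_r^2J=-KJ$. By \eqref{eqn:radii}, the function $r\mapsto\psi(r-a)$ has compact support in $(0,R)$. Two integrations by parts yield
\begin{align*}
\int_{C_+}K\,\psi(u)\,dA&=-\int_{\Theta_+}\int_0^R\psi(r-a)\,\partial_r^2J\,dr\,d\theta\\
&=-\int_{\Theta_+}\int_0^R\psi''(r-a)\,J\,dr\,d\theta=-\int_{C_+}\psi''(u)\,dA .
\end{align*}
The same computation with $r\mapsto\psi(D-a-r)$ applies to $C_-$. As $\Gamma$ has measure zero, the sum of the two identities is (iii).
\end{proof}

\section{The averaged index form}

We consider the form $Q$ from \eqref{eqn:Q} on the space of Lipschitz functions on $C$ with compact support.

\begin{lemma}\label{lem:Q}
The form $Q$ is positive semidefinite.
\end{lemma}

\begin{proof}
By approximation in $W^{1,2}$, with supports in a fixed compact set, it suffices to prove $Q(f)\geq0$ for smooth $f$. For a unit vector $v$, let $\gamma_v$ be the geodesic with $\dot\gamma_v(0)=v$, and put $f_v=f\circ\gamma_v$ and $K_v=K\circ\gamma_v$. Let $T>0$ and $\eta(t)=\sin(\pi t/T)$. Since $\gamma_v$ has no conjugate points, its index form is nonnegative on fields vanishing at $0$ and $T$. Thus
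\[
0\leq\int_0^T\Big(\big((\eta f_v)'\big)^2-K_v\,\eta^2f_v^2\Big)dt
=\int_0^T\eta^2\Big((f_v')^2-K_vf_v^2+\frac{\pi^2}{T^2}f_v^2\Big)dt,
\]
where we integrated the term $\eta\eta'(f_v^2)'$ by parts. Now integrate over $v$ with respect to the Liouville measure. This measure is invariant under the geodesic flow, so the integral of the last bracket does not depend on $t$. At $t=0$, integration over the unit circles shows that it equals
\[
\pi\,Q(f)+\frac{2\pi^3}{T^2}\int_Cf^2\,dA .
\]
This number is therefore nonnegative, and we let $T\to\infty$.
\end{proof}

\begin{corollary}\label{cor:flat}
Suppose that for every compact set $Z\subseteq C$ there are compactly supported Lipschitz functions $f$ with $f=1$ on $Z$ and $Q(f)$ arbitrarily small. Then $g$ is flat.
\end{corollary}

\begin{proof}
Let $w\in C_c^\infty(C)$, and let $f=1$ near the support of $w$. The bilinear form associated to $Q$ satisfies $Q(f,w)=-2\int_CKw\,dA$. By Lemma~\ref{lem:Q} and the Cauchy--Schwarz inequality,
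\[
4\Big(\int_CKw\,dA\Big)^2\leq Q(f)\,Q(w).
\]
So $\int_CKw\,dA=0$ for every $w$, i.e.\ $K=0$.
\end{proof}

\section{The area between two bigons}

We use Santal\'o's formula \cite[Chapter 19]{San} in the following form. Let $P$ be a compact domain in a complete surface, bounded by a geodesic polygon, and suppose that every geodesic through $P$ leaves $P$. Then
\begin{equation}\label{eqn:santalo}
2\pi A(P)=\int_{\partial P}\int_0^\pi\tau(s,\alpha)\sin\alpha\,d\alpha\,ds ,
\end{equation}
where $\tau(s,\alpha)$ is the first return time to $\partial P$ of the geodesic that enters $P$ at $s$, at the angle $\alpha$ to $\partial P$. The next lemma and its proof are essentially \cite[Proposition 7.2]{BE11}.

\begin{lemma}\label{lem:area}
Let $\Delta$ be the subcylinder bounded by two disjoint bigons whose lengths add up to $L$. If $T\geq L$, and if the distance between the bigons is at most $T$, then $A(\Delta)\leq3LT$.
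\end{lemma}

\begin{proof}
A shortest geodesic between the two bigons lies in $\Delta$, and meets $\partial\Delta$ only at its endpoints. Its lifts cut the preimage of $\Delta$ in $\widetilde C$ into a row of discs of area $A(\Delta)$. Choose an integer $n$ with $T\leq nL\leq2T$, and let $P$ be the union of $n$ consecutive discs. Then $\partial P$ is a closed geodesic polygon of length at most $2T+nL\leq4T$. By (F1) every geodesic leaves $P$, and a geodesic with both endpoints on $\partial P$ has length at most $2T$. So \eqref{eqn:santalo} gives $2\pi nA(\Delta)\leq4T\cdot2\cdot2T$. Since $T/n\leq L$, we obtain $A(\Delta)\leq\frac8\pi LT\leq3LT$.
\end{proof}

\section{Proof of Theorem \ref{thm:optimal}}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
(a) As in \cite[Section 5]{BE13}, we first transfer the hypothesis to $\gamma$. Let $(p_i)$ be the given sequence in one of the ends. By (F3), a bigon of length $l(p_i)$ through $p_i$ contains a point $\gamma(t_i)$. Then $\ell(t_i)\leq l(p_i)$ and $d(p_i,\gamma(t_i))\leq l(p_i)/2$. Hence $\gamma(t_i)$ converges to the same end, and $\ell(t_i)/|t_i|\to0$.

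Let $0<\varepsilon<\frac12$. We can thus choose an arbitrarily large $b$, and then $a\geq b$, such that
\begin{equation}\label{eqn:ab}
\ell(0)+\ell(b)\leq\varepsilon b,\qquad\ell(0)+\ell(-a)\leq\varepsilon a .
\end{equation}
Let $u$ be the function from Proposition~\ref{prp:u}, and put
\[
N_+=u^{-1}([b/4,b/2]),\qquad N_-=u^{-1}([-a/2,-a/4]).
\]

(b) Next we estimate the areas of $N_\pm$. By \eqref{eqn:delta} and \eqref{eqn:ab},
\[
\delta_{-a}\subseteq B(\gamma(-a),a/4),\qquad\delta_0\subseteq B(\gamma(0),b/4),\qquad\delta_b\subseteq B(\gamma(b),b/4).
\]
So these bigons are pairwise disjoint, and by Proposition~\ref{prp:u}~(i) and the Lipschitz bound they miss $N_+\cup N_-$. Let $t\in[b/4,b/2]$. Since $\gamma([t,\infty))$ misses $\delta_0$ and $\gamma((-\infty,t])$ misses $\delta_b$, the point $\gamma(t)$ lies in the subcylinder bounded by $\delta_0$ and $\delta_b$. The connected set $u^{-1}(t)$ contains $\gamma(t)$ and misses both bigons, so it lies in this subcylinder too. Hence so does $N_+$. In the same way, $N_-$ lies between $\delta_{-a}$ and $\delta_0$. Lemma~\ref{lem:area}, with $T=b$ and $T=a$ respectively, gives
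\begin{equation}\label{eqn:N}
A(N_+)\leq3\varepsilon b^2,\qquad A(N_-)\leq3\varepsilon a^2 .
\end{equation}

(c) Fix, independently of $\varepsilon$, $a$ and $b$, a function $\chi\in C^\infty(\R)$ with $\chi=1$ on $(-\infty,\frac14]$ and $\chi=0$ on $[\frac12,\infty)$. Let $M=\max|(\chi')^2+2(\chi^2)''|$, and define
\[
\varphi(t)=\chi(t/b)\,\chi(-t/a),\qquad f=\varphi\circ u .
\]
Then $f$ is Lipschitz, has compact support, and equals $1$ on $B(\gamma(0),b/4)$. We use $|\grad u|\leq1$, Proposition~\ref{prp:u}~(iii) for $\psi=\varphi^2$, and \eqref{eqn:N} to obtain
\[
Q(f)\leq\int_C\big((\varphi')^2+2(\varphi^2)''\big)\circ u\;dA
\leq M\Big(\frac{A(N_+)}{b^2}+\frac{A(N_-)}{a^2}\Big)\leq6M\varepsilon .
\]
Here $\varepsilon$ is arbitrarily small and $b$ is arbitrarily large. By Corollary~\ref{cor:flat}, $g$ is flat.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:horo}}

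\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\lambda<\frac12$, we have $l(p)/d(p,p_0)\to0$ as $p$ tends to either end. So Theorem~\ref{thm:optimal} applies.
\end{proof}

For Theorem~\ref{thm:horo} we use a shortened form of the argument in \cite[Lemmas 6.1 and 6.2]{BE11}.

\begin{proof}[Proof of Theorem \ref{thm:horo}]
Let $\gamma$ now denote one of the two given rays, let $t>0$, and put $\rho=\min\{t,\,l(\gamma(t))/2\}$. For $0<r<\rho$, the metric circle of radius $r$ about $\gamma(t)$ is connected, by Lemma~\ref{lem:cut} and (F2). It contains the points $\gamma(t\pm r)$, where the continuous function $\beta_\gamma$ takes the values $-t\mp r$. So it meets $h^\gamma_t$. Thus the image of $h^\gamma_t$ under the $1$-Lipschitz function $d(\gamma(t),\cdot)$ contains $(0,\rho)$, and
\[
\HH^1(h^\gamma_t)\geq\min\{t,\,l(\gamma(t))/2\}.
\]
The hypothesis now implies $l(\gamma(t))/t\to0$ for both rays, and Theorem~\ref{thm:optimal} applies.
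\end{proof}

\end{document}
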